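\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bmin}{\beta_{\min}}
\newcommand{\bmax}{\beta_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Non-adaptive Approximate Counting via a Telescoping Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulated annealing turns a sampler for a family of Gibbs distributions into an estimator for the partition ratio $Q=Z(\bmax)/Z(\bmin)$. Let $q$ bound $\log Q$, let $h$ bound the mean of the Hamiltonian, and let $\eps$ be the relative error. Harris, Kolmogorov, Liu, Yin and Zhang showed that $O(q\eps^{-2}\log^2 h)$ samples suffice in one round, and that $O(q\eps^{-2}\log h)$ expected samples suffice in three rounds. Guo, Liu, Yang, Yin and Zhang then obtained $O(q\eps^{-2}\log h)$ samples in one round.

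We give a simpler proof of the last result, and hence of the first two. When the steps of the cooling schedule grow by a factor of exactly $1+1/q$, the moment of order $2+1/q$ of the classical product estimator telescopes, just as its mean does. Only the two ends of the schedule are left to estimate. The proof is self-contained and takes about a page.
\end{abstract}

\section{Introduction}

Random samples from a set carry information about its size. Jerrum, Valiant and Vazirani~\cite{JVV86} turned this into a polynomial-time reduction from approximate counting to sampling for self-reducible problems. Much cheaper reductions are available when the quantity to be computed is the normalizing constant of a Gibbs distribution.

We work in the model of~\cite{HKLYZ26}. A finite set $\Omega$ is equipped with weights $F:\Omega\to\mathbb R_{\ge0}$ and a \emph{Hamiltonian} $H:\Omega\to\mathbb R$. The \emph{Gibbs distribution} at parameter $\beta\in\mathbb R$ picks $\omega$ with probability proportional to $F(\omega)\ee^{\beta H(\omega)}$. Let $c_x$ be the total weight of the states with $H(\omega)=x$. The law of $X=H(\omega)$, called the \emph{gross Gibbs distribution}, and the \emph{partition function} are then
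\[
\mu_\beta(x)=\frac{c_x\ee^{\beta x}}{Z(\beta)},\qquad Z(\beta)=\sum_x c_x\ee^{\beta x}.
\]
We read $\ee^{-\infty\cdot x}$ as $1$ for $x=0$ and as $0$ for $x>0$, so that $Z(-\infty)=c_0$.

Given $-\infty\le\bmin<\bmax<\infty$, the quantity of interest is the \emph{partition ratio} $Q=Z(\bmax)/Z(\bmin)$. The input also includes numbers $q\ge1$ and $h\ge2$, with the promise that
\[
Q\le \ee^q,\qquad H(\Omega)\subseteq\{0\}\cup[1,\infty),\qquad \E_{X\sim\mu_{\bmax}}[X]\le h.
\]

\subsection{Black-box Estimation of the Partition Ratio}

The algorithm does not know the coefficients $c_x$. It may ask an oracle for an independent sample from $\mu_\beta$ at any $\beta\in[\bmin,\bmax]$, and its \emph{sample complexity} is the number of such requests. It is \emph{non-adaptive} if it makes all of them in a single round.

For example, let $\Omega$ consist of the matchings of a graph with $m\ge2$ edges, with $F(M)=1$ and $H(M)=|M|$. For $\bmin=-\infty$ and $\bmax=0$, the ratio $Q$ is the number of matchings, and $q=h=m$ is a valid choice.

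The classical non-adaptive methods~\cite{DFK91,BSVV08} have sample bounds quadratic in $q$. \v{S}tefankovi\v{c}, Vempala and Vigoda~\cite{SVV09} made the dependence nearly linear by choosing the query points adaptively. Huber's paired product estimator~\cite{Hub15} and its refinements~\cite{Kol18,HK24} brought the adaptive bound down to $O(q\eps^{-2}\log h)$.

Nearly linear non-adaptive bounds appeared in~\cite{LYZ24,HK25} and in the joint paper of Harris, Kolmogorov, Liu, Yin and Zhang~\cite{HKLYZ26}. Theorems~1 and~2 of that paper achieve success probability $0.7$ with $O(q\eps^{-2}\log^2h)$ samples in one round, and with $O(q\eps^{-2}\log h)$ expected samples in three rounds. Both are contained in the following later result of Guo, Liu, Yang, Yin and Zhang.

\begin{theorem}[\cite{GLYYZ26}]\label{thm:main}
For every $\eps\in(0,1)$, a non-adaptive algorithm with worst-case sample complexity $O(q\eps^{-2}\log h)$ returns a value $\hat Q$ such that $|\hat Q-Q|\le\eps Q$ with probability at least $3/4$.
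\end{theorem}

The same authors show that this bound is optimal, even among adaptive algorithms, when $\eps<1/4$ and $256\le\log h\le q$. Table~\ref{tab:bounds} lists the upper bounds.

\begin{table}[ht]
\centering\small
\caption{Known Sample Bounds ($\tilde O$ hides factors polylogarithmic in $q$ and $h$)}\label{tab:bounds}
\medskip
\begin{tabular}{ccc}
\toprule
Source & Samples & Rounds\\
\midrule
\cite{DFK91,BSVV08} & $\tilde O(q^2\eps^{-2})$ & $1$\\
\cite{SVV09} & $\tilde O(q\eps^{-2})$ & $\tilde O(\sqrt q)$\\
\cite{Hub15,Kol18,HK24} & $O(q\eps^{-2}\log h)$ & $\tilde O(q)$\\
\cite{HKLYZ26} & $O(q\eps^{-2}\log^2h)$ & $1$\\
\cite{HKLYZ26} & $O(q\eps^{-2}\log h)$ & $3$\\
\cite{GLYYZ26}; new proof here & $O(q\eps^{-2}\log h)$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

Our contribution is a simpler proof of Theorem~\ref{thm:main}. The closest argument, and the simplest earlier one we know, is that of~\cite{GLYYZ26}. It already dispenses with the paired product estimator and the random schedules of~\cite{HKLYZ26}. It uses a schedule with an arithmetic phase, a geometric phase and two stopping rules. Three lemmas control the length of this schedule, the derivative and increment of $\log Z$ at every step, and the ratios of consecutive steps. Convexity of $\log Z$ then gives an approximate cancellation between neighboring terms of the second moment, and the errors are summed.

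We make the cancellation exact by changing the order of the moment. The $p$th moment of the product estimator has one factor $Z(\beta_i-pd_i)/Z(\beta_i)$ for each step $d_i=\beta_i-\beta_{i+1}$. If $d_{i+1}=rd_i$ and $p=1+r$, then $\beta_i-pd_i=\beta_{i+2}$, and all interior values of $Z$ cancel. Using $p$ in place of $2$ costs a factor $Q^{r-1}$, which is at most $\ee$ for $r=1+1/q$. As a result, we never differentiate $\log Z$, and we need no estimate at any interior point of the schedule. The schedule and its length are given by explicit formulas. Our constant factor is somewhat larger than that of~\cite{GLYYZ26}.

The remaining ingredients are borrowed. The product estimator is classical, and averaging whole products amounts to annealed importance sampling~\cite{Nea01} with independent exact samples. The plan of analyzing the whole product on a static schedule is taken from~\cite{GLYYZ26}, who credit the idea to Weiming Feng and to~\cite{FGYZ21}. Geometrically growing steps already occur in earlier static schedules; see~\cite{BSVV08,SVV09,HKLYZ26}. To our knowledge, the use of the moment of order $1+r$ is new.

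\subsection{Consequences for Parallel Counting}

As in the earlier work, a single round of queries gives a parallel algorithm, and approximate samples are enough. Below, $N=O(q\eps^{-2}\log h)$ is the number of queries in Theorem~\ref{thm:main}. Real arithmetic, rounding, $\exp$ and $\log$ have unit cost.

\begin{corollary}\label{cor:parallel}
Suppose that for every $\beta\in[\bmin,\bmax]$ one can sample from $\mu_\beta$ within total variation distance $1/(20N)$, in depth $D$ and work $S\ge1$. Then $Q$ can be estimated to relative error $\eps$, with probability at least $0.7$, in depth $D+O(\log N)$ and work $O(NS)$.
\end{corollary}

The $\mathbf{RNC}$ algorithms of~\cite{HKLYZ26} for anti-ferromagnetic $2$-spin systems, matchings and the ferromagnetic Ising model call the reduction as a black box, so the one given here can take its place. We do not revisit the samplers for those models.

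\subsection{Roadmap}

Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}. It describes the estimator, bounds one of its moments on a geometric schedule, and combines the two. The only outside tools are the inequalities of Bernoulli, Jensen and Chebyshev. Section~\ref{sec:parallel} proves Corollary~\ref{cor:parallel}.

\section{The Product Estimator and the Geometric Schedule}\label{sec:proof}

For $\beta\in\mathbb R$ and $\alpha\in\mathbb R\cup\{-\infty\}$, the definition of $\mu_\beta$ gives
\begin{equation}\label{eq:mgf}
\E_{X\sim\mu_\beta}\bigl[\ee^{(\alpha-\beta)X}\bigr]=\sum_x\frac{c_x\ee^{\alpha x}}{Z(\beta)}=\frac{Z(\alpha)}{Z(\beta)}.
\end{equation}
A \emph{schedule} $B$ is a sequence of reals $\bmax=\beta_0>\beta_1>\dots>\beta_t\ge\bmin$. We write $Z_i=Z(\beta_i)$. From independent samples $X_i\sim\mu_{\beta_i}$, $0\le i\le t$, we form the product
\begin{equation}\label{eq:W}
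W=\ee^{(\bmin-\beta_t)X_t}\cdot\prod_{i=0}^{t-1}\ee^{(\beta_{i+1}-\beta_i)X_i}.
\end{equation}
Algorithm~\ref{alg:product} averages $k$ such products and inverts the result. By the usual Chebyshev argument, it is enough to bound any one moment of order at least two.

\begin{algorithm}[ht]
\DontPrintSemicolon
In one round, draw $k$ samples from each of $\mu_{\beta_0},\dots,\mu_{\beta_t}$.\;
Form $k$ independent copies of $W$ by~\eqref{eq:W}, and let $\overline W$ be their average.\;
\Return $\hat Q=1/\overline W$ (or $0$ if $\overline W=0$).\;
\caption{$\mathtt{Product}(B,k)$}\label{alg:product}
\end{algorithm}

\begin{lemma}\label{lem:chebyshev}
Suppose that $\E[(QW)^p]\le C$ for some real $p\ge2$. If $\eps\in(0,1)$ and $k\ge16C/\eps^2$, then the output of $\mathtt{Product}(B,k)$ satisfies $|\hat Q-Q|\le\eps Q$ with probability at least $3/4$.
\end{lemma}

\begin{proof}
By independence and~\eqref{eq:mgf},
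\[
\E[W]=\frac{Z(\bmin)}{Z_t}\prod_{i=0}^{t-1}\frac{Z_{i+1}}{Z_i}=\frac1Q.
\]
Since $y^2-1\le y^p$ for all $y\ge0$, we have $\Var[QW]=\E[(QW)^2]-1\le C$. By Chebyshev's inequality, the bound $|Q\overline W-1|\le\eps/2$ fails with probability at most $4C/(k\eps^2)\le1/4$. When it holds, $Q\overline W\ge1/2$, and so $|\hat Q/Q-1|=|1-Q\overline W|/(Q\overline W)\le\eps$.
\end{proof}

\subsection{A Schedule with a Telescoping Moment}

Let $r=1+1/q$, $\;t=\lceil q\log_2(h+1)\rceil$ and $L=\min\{q,\ \bmax-\bmin\}$. Define
\begin{equation}\label{eq:schedule}
\beta_i=\bmax-L\cdot\frac{r^i-1}{r^t-1},\qquad i=0,1,\dots,t+1.
\end{equation}
The \emph{geometric schedule} is $B=(\beta_0,\dots,\beta_t)$; it ends at $\beta_t=\bmax-L\ge\bmin$. The extra point $\beta_{t+1}$ is never queried and appears only in the analysis. It may lie below $\bmin$, which is harmless because $Z$ is defined and nondecreasing on all of $\mathbb R$.

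\begin{lemma}\label{lem:moment}
For the geometric schedule, $\E\bigl[(QW)^{2+1/q}\bigr]\le4\ee^2$.
\end{lemma}

\begin{proof}
Let $p=1+r=2+1/q$. Each step in~\eqref{eq:schedule} is $r$ times the previous one, so $p(\beta_{i+1}-\beta_i)=\beta_{i+2}-\beta_i$. The first factor in~\eqref{eq:W} lies in $[0,1]$. Dropping it, and using independence and~\eqref{eq:mgf}, we get
\begin{equation}\label{eq:telescope}
\E[W^p]\le\prod_{i=0}^{t-1}\E\bigl[\ee^{(\beta_{i+2}-\beta_i)X_i}\bigr]
=\prod_{i=0}^{t-1}\frac{Z_{i+2}}{Z_i}
=\frac{Z_t\,Z_{t+1}}{Z_0\,Z_1}.
\end{equation}

For the denominator, Bernoulli's inequality gives $r^q\ge2$. Hence $r^t\ge h+1$, and the first step has size $\beta_0-\beta_1=(L/q)/(r^t-1)\le1/h$. By~\eqref{eq:mgf}, Jensen's inequality and $\E[X_0]\le h$,
\[
Z_1/Z_0\ge\E\bigl[\ee^{-X_0/h}\bigr]\ge1/\ee.
\]

For the numerator, we claim that $Z_{t+1}\le Z_t\le2Z(\bmin)$. The first inequality is monotonicity, and the second is trivial if $\beta_t=\bmin$. Otherwise $\beta_t=\bmax-q$. As every nonzero value of $H$ is at least $1$,
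\[
Z_t=c_0+\sum_{x\ge1}c_x\ee^{\bmax x}\ee^{-qx}\le c_0+\ee^{-q}Z(\bmax)\le2Z(\bmin),
\]
where the last step uses $c_0\le Z(\bmin)$ and $Q\le\ee^q$.

Thus~\eqref{eq:telescope} yields $\E[W^p]\le4\ee/Q^2$, and so $\E[(QW)^p]\le4\ee\,Q^{1/q}\le4\ee^2$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\mathtt{Product}(B,k)$ on the geometric schedule with $k=\lceil480/\eps^2\rceil$. Since $4\ee^2<30$, Lemmas~\ref{lem:chebyshev} and~\ref{lem:moment} give the required accuracy with probability at least $3/4$. The query points lie in $[\bmin,\bmax]$ and depend only on $\bmin,\bmax,q,h$. The number of queries is exactly $N=k(t+1)=O(q\eps^{-2}\log h)$.
\end{proof}

\section{Parallel Implementation}\label{sec:parallel}

\begin{proof}[Proof of Corollary~\ref{cor:parallel}]
Each query point is computed from~\eqref{eq:schedule} in $O(1)$ operations, and the $N$ calls to the sampler run simultaneously with independent randomness. Balanced binary trees evaluate the $k$ products and their average in depth $O(\log N)$ and work $O(N)$. Couple each approximate sample with an exact one so that they differ with probability at most $1/(20N)$. All $N$ pairs agree with probability at least $19/20$, so the estimate is accurate with probability at least $3/4-1/20=0.7$.
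\end{proof}

\end{document}
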